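\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\PSL}{PSL}

\title{Schreier's problem for real-analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every closed real-analytic manifold carries a sequence of analytic diffeomorphisms that lies in no finitely generated group of analytic diffeomorphisms. The same holds in each Gevrey class, and for Hamiltonian diffeomorphisms. On the circle the failure is algebraic: some countable simple group of analytic diffeomorphisms has no nontrivial homomorphism to a finitely generated one. In the positive direction, we prove that every length function on $\Diff^\omega(S^1)$, with no continuity assumed, is bounded on analytically bounded sets, and that this group has uncountable cofinality.

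\medskip\noindent
MSC classes: 57S05, 37E10, 20F05, 30C62
\end{abstract}

\section{Introduction}

Higman, Neumann and Neumann \cite{HNN} embedded each countable group in a finitely generated one. A problem of Schreier asks when such an embedding can be found inside a given group. Following Le Roux and Mann \cite{LRM}, a group has the \emph{Schreier property} if each of its countable subsets lies in a finitely generated subgroup. They established this property for $\Diff^r_0(M)$, where $M$ is closed, $0\le r\le\infty$ and $r\neq\dim M+1$. They then asked which other transformation groups share it, with the area-preserving groups of the sphere as first candidates.

Their proof stores a whole sequence in a few diffeomorphisms by placing its terms on disjoint supports. The same device underlies the distortion theorems of Avila \cite{Avila} and Militon \cite{Militon}, and through them Hurtado's continuity theorem \cite{Hurtado}. It is unavailable in the real-analytic category.

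\begin{question}
Which of these finiteness properties hold for groups of analytic diffeomorphisms?
\end{question}

For $s\geq1$, write $\Diff^{\{s\}}(M)$ for the group of diffeomorphisms of Gevrey class $s$: in analytic charts, their derivatives of order $m$ are locally bounded by $C^{m+1}(m!)^s$ for some $C$. Thus $\Diff^{\{1\}}(M)=\Diff^\omega(M)$.

\begin{theorem}\label{thm:fail}
Let $M$ be a closed connected analytic manifold of dimension $n\geq 1$, and let $s\geq1$. There is a sequence $f_k\in\Diff^{\{s\}}(M)$ such that each finitely generated subgroup of $\Diff^{\{s\}}(M)$ contains $f_k$ for only finitely many $k$.

The $f_k$ can be taken in any prescribed $C^\infty$ neighborhoods of the identity. If $M$ has an analytic symplectic form, they can be taken Hamiltonian.
\end{theorem}

In particular, the analytic area-preserving diffeomorphisms of $S^2$ do not have the Schreier property. Bump functions exist when $s>1$, so their absence is not the cause. On the circle we can also forget how the group was embedded.

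\begin{theorem}\label{thm:abstract}
There is a countably infinite simple subgroup of $\Diff^\omega(S^1)$ that has no nontrivial homomorphism to any finitely generated subgroup of $\Diff^\omega(S^1)$.
\end{theorem}

So the Higman--Neumann--Neumann theorem fails within the class of groups acting faithfully and analytically on the circle. For smooth actions, embeddings into finitely generated groups always exist by \cite{LRM}.

Our third result says that an important consequence of the Schreier property survives. A group has \emph{uncountable cofinality} if it is not the union of an increasing sequence of proper subgroups. A \emph{length function} is a symmetric, subadditive function to $[0,\infty)$ that vanishes at the identity.

\begin{definition}
A subset of $\Diff^\omega(S^1)$ is \emph{analytically bounded} if its elements extend to uniformly bounded holomorphic functions on a common neighborhood of $S^1\subset\mathbb C$, and their derivatives on $S^1$ are uniformly bounded away from zero.
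\end{definition}

\begin{theorem}\label{thm:bounded}
Every length function on $\Diff^\omega(S^1)$ is bounded on every analytically bounded set. Moreover, $\Diff^\omega(S^1)$ has uncountable cofinality.
\end{theorem}

Thus, in any isometric action of the abstract group, an analytically bounded set moves each point a bounded distance. The results compare as follows, for $M$ closed.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Schreier property & Uncountable cofinality\\ \hline
$\Diff^\infty_0(M)$ \cite{LRM} & yes & yes\\ \hline
$\Diff^\omega(S^1)$ & no & yes\\ \hline
$\Diff^{\{s\}}_0(M)$ in general & no & not decided here\\ \hline
\end{tabular}
\end{center}

We do not settle the question of \cite{LRM} for $C^\infty$ area-preserving diffeomorphisms. Section \ref{sec:questions} explains where our method stops.

\paragraph{Sources of the ideas.}
Theorem \ref{thm:fail} is a metric entropy count, of the kind Kolmogorov used for superpositions of functions \cite{KT}. Theorem \ref{thm:abstract} adds a rigidity argument, close in spirit to those of Ghys \cite{Ghys}, Burslem--Wilkinson \cite{BW} and Mann \cite{Mann}. For Theorem \ref{thm:bounded} we replace disjoint supports by the nested symmetries of Anosov and Katok \cite{AK}. We replace fragmentation by the classical splitting of a Beltrami coefficient.

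\paragraph{Outline.}
Sections \ref{sec:fail}, \ref{sec:abstract} and \ref{sec:bounded} prove the three theorems in order. Section \ref{sec:bounded} is independent of the other two.

\section{Failure of Schreier's property for $\Diff^{\{s\}}(M)$}\label{sec:fail}

Embed $M$ analytically in some $\R^N$ \cite{Morrey}, give it the induced metric, and put $d(f,g)=\sup_x|f(x)-g(x)|$. Let $e_0,e_1,\dots$ be a real orthonormal basis of Laplace eigenfunctions, ordered by eigenvalue, and let $\hat u(j)$ be the coefficients of a function $u$. Each $C^m$ norm of $e_j$ grows at most polynomially in $j$. Set
\[
\beta=\frac1{ns},\qquad p=1+ns .
\]
We use the following description of Gevrey functions, stated with the help of Weyl's law.

\begin{theorem}[Seeley \cite{Seeley} for $s=1$; see \cite{DR} in general]
A function $u$ on $M$ is of Gevrey class $s$ if and only if, for some integer $L\geq1$,
\begin{equation}\label{eq:decay}
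|\hat u(j)|\le L\,e^{-j^\beta/L}\quad\text{for all }j\geq 0.
\end{equation}
\end{theorem}

Let $K_L$ be the set of diffeomorphisms $g$ such that all coordinates of $g$ and $g^{-1}$ satisfy \eqref{eq:decay}. These sets increase and exhaust $\Diff^{\{s\}}(M)$. The elements of $K_L$ and their inverses have a common Lipschitz constant. Hence every word in $l$ letters defines a Lipschitz map from $K_L^l$ to $(\Diff(M),d)$.

\begin{lemma}\label{lem:cover}
There is a constant $C_L$ such that, for large $t$, the set $K_L$ is covered by at most $\exp(C_Lt^p)$ subsets of diameter at most $e^{-t}$.
\end{lemma}

\begin{proof}
Let $J=\lceil(3Lt)^{ns}\rceil$. If $u$ satisfies \eqref{eq:decay}, the part of its expansion with $j>J$ has sup norm at most
\[
e^{-2t}\sum_j Le^{-j^\beta/(3L)}\|e_j\|_\infty=O(e^{-2t}).
\]
Cut $[-L,L]$ into intervals of length at most $e^{-2t}$. Sort the elements of $K_L$ by the intervals containing the first $J+1$ coefficients of their $N$ coordinates. There are at most $(2Le^{2t}+1)^{N(J+1)}$ classes. The diameter of each is at most $e^{-2t}$ times a polynomial in $t$.
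\end{proof}

Next we build diffeomorphisms from functions. Choose an analytic diffeomorphism $\Theta=(\Theta_1,\Theta_2)$ from a neighborhood of the zero section of $T^*M$ to a neighborhood of the diagonal of $M\times M$, with $\Theta(x,0)=(x,x)$. The exponential map provides one. In the symplectic case take a Weinstein chart for the diagonal. Its usual construction, by a normal exponential map followed by Moser's method, is analytic when the data are analytic. For $u$ small in the $C^2$ norm, define
\[
f_u=(\Theta_2\circ du)\circ(\Theta_1\circ du)^{-1}.
\]
The graph of $f_u$ is the image under $\Theta$ of the graph of $du$. If $u$ is of Gevrey class $s$ then so is $f_u$, by the inverse function theorem in that class \cite{Komatsu}. In the symplectic case the graphs of $f_{\tau u}$, $0\le\tau\le1$, form an exact Lagrangian isotopy, so $f_u$ is Hamiltonian.

\begin{lemma}\label{lem:lower}
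If $u,v$ are $C^2$ small and have mean zero, then $\|u-v\|_{L^2}\le C\,d(f_u,f_v)$, where $C$ is independent of $u$ and $v$.
\end{lemma}

\begin{proof}
Let $\varepsilon=d(f_u,f_v)$. Given $x$, write $\Theta(du(x))=(z,f_u(z))$ and choose $y$ with $\Theta(dv(y))=(z,f_v(z))$. Since $\Theta^{-1}$ is Lipschitz near the diagonal, $du(x)$ and $dv(y)$ are at distance $O(\varepsilon)$ in $T^*M$. The same then holds for $x$ and $y$ in $M$. The section $dv$ is uniformly Lipschitz, so $|du(x)-dv(x)|=O(\varepsilon)$. Now apply the Poincar\'e inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $x_{k,j}$, for $k,j\geq1$, be independent random variables, uniform on $[-1,1]$. Put
\[
u_k=\eta_k\sum_{j\geq1}x_{k,j}\,e^{-j^\beta}e_j,\qquad f_k=f_{u_k}.
\]
The constants $\eta_k>0$ are chosen so small that, for every outcome, Lemma \ref{lem:lower} applies to $u_k$ and $f_k$ lies in its prescribed neighborhood. Probabilities below are outer probabilities.

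Fix $k$ and $A>0$, and let $X$ be a set of diffeomorphisms of diameter at most $Ae^{-t}$. By Lemma \ref{lem:lower}, the event $f_k\in X$ confines each $x_{k,j}$ to an interval of length $CA\eta_k^{-1}e^{-t+j^\beta}$. For large $t$ this length is at most $e^{-t/3}$ whenever $j\le(t/2)^{ns}$. Therefore
\begin{equation}\label{eq:smallball}
\mathbb P(f_k\in X)\le\exp(-\kappa t^p),\qquad\kappa=2^{-ns}/4,
\end{equation}
once $t$ is large in terms of $A$ and $\eta_k$. The constant $\kappa$ depends on neither.

Now fix integers $L,l$ and $m>lC_L/\kappa$, indices $k_1<\dots<k_m$, and words $W_1,\dots,W_m$ in $l$ letters. By Lemma \ref{lem:cover}, the image of $K_L^l$ under $(W_1,\dots,W_m)$ is covered by $\exp(lC_Lt^p)$ products of sets of diameter at most $Ae^{-t}$, where $A$ does not depend on $t$. By \eqref{eq:smallball} and independence, $(f_{k_1},\dots,f_{k_m})$ lies in this image with probability at most
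\[
\exp\big((lC_L-m\kappa)t^p\big).
\]
Letting $t\to\infty$ shows that the probability is zero.

There are only countably many such choices. So, almost surely, for all $L$ and $l$, each subgroup generated by $l$ elements of $K_L$ contains $f_k$ for at most $lC_L/\kappa$ values of $k$.
\end{proof}

\section{Abstract embeddings into $\Diff^\omega(S^1)$}\label{sec:abstract}

In this section $S^1=\R\cup\{\infty\}$, and $G$ is the group of its orientation-preserving analytic diffeomorphisms. We prove the following.

\begin{proposition}\label{prop:rigid}
Every countable subset of $G$ lies in a countably infinite simple subgroup $\Lambda\subset G$ such that each nontrivial homomorphism $\Lambda\to\Diff^\omega(S^1)$ is conjugation by an element of $\Diff^\omega(S^1)$.
\end{proposition}

Theorem \ref{thm:abstract} follows by applying this to the sequence of Theorem \ref{thm:fail}. Indeed, if $\Lambda$ maps nontrivially to a finitely generated subgroup, then a conjugate of that subgroup contains every $f_k$.

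We need three classical results.

\begin{theorem}[Szekeres, Kopell; see {\cite[\S4.1]{Navas}}]\label{thm:SK}
A $C^2$ diffeomorphism of $[0,1)$ without fixed points in $(0,1)$ is the time one map of a $C^1$ vector field. Every $C^1$ diffeomorphism of $[0,1)$ commuting with it belongs to this flow.
\end{theorem}

\begin{theorem}[Herman \cite{Herman79}]\label{thm:herman}
Let $\alpha=(\sqrt5-1)/2$. Every element of $G$ with rotation number $\alpha$ is conjugate in $G$ to the rotation $R_\alpha$.
\end{theorem}

\begin{theorem}[Herman \cite{Herman75}]\label{thm:simple}
The group $G$ is simple.
\end{theorem}

The first step concerns M\"obius transformations.

\begin{lemma}\label{lem:psl}
Let $\Bbbk\subset\R$ be a real closed field. Every injective homomorphism $\rho\colon\PSL_2(\Bbbk)\to\Diff^\omega(S^1)$ is conjugation by an analytic diffeomorphism.
\end{lemma}

\begin{proof}
The group $\PSL_2(\Bbbk)$ is infinite and simple, so its image preserves orientation. For $t,\lambda\in\Bbbk$ with $\lambda>0$, let $U_t$, $A_\lambda$ and $W$ be the images of $x\mapsto x+t$, $x\mapsto\lambda x$ and $x\mapsto-1/x$.

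For $t\neq0$, the map $U_t$ is conjugate to its square by $A_2$. So it has rotation number zero, and its fixed set is finite and nonempty. Every other $U_{t'}$ permutes this set and has a fixed point, hence fixes the set pointwise. Thus all the $U_t$, $t\ne0$, have the same fixed set $F$. The $A_\lambda$ preserve $F$ and form a divisible group, so they also fix $F$ pointwise.

Let $I$ be a component of $S^1\setminus F$. Theorem \ref{thm:SK} gives a flow $\varphi^t$ on $I$ with $U_t=\varphi^{\tau(t)}$, where $\tau$ is additive and $\tau(1)=1$. For $t>0$, the map $U_t=A_tU_1A_t^{-1}$ moves points in the same direction as $U_1$. Hence $\tau$ is increasing, and so $\tau(t)=t$. In the time coordinate of the flow we have $A_\lambda(x+t)=A_\lambda(x)+\lambda t$ for $t\in\Bbbk$, so $A_\lambda$ is affine with slope $\lambda$. These affine maps commute and therefore share a fixed point. Taking it as origin, we obtain a $C^1$ diffeomorphism $h_I\colon\R\to I$ with
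\[
U_th_I(x)=h_I(x+t),\qquad A_\lambda h_I(x)=h_I(\lambda x).
\]
Near $0$, the map $h_I$ linearizes a fixed point of $A_2$ of multiplier $2$. A $C^1$ germ commuting with $x\mapsto2x$ is linear, so $h_I$ agrees up to scale with the analytic linearization of Koenigs. By translating, we see that $h_I$ is analytic everywhere.

The fixed points of $A_2$ are the points of $F$, which attract, and the points $h_I(0)$, which repel. Choose $z\in F$. Since $W$ conjugates $A_2$ to its inverse, $W(z)=h_I(0)$ for some $I$. The stabilizer of $\infty$ fixes $z$, so
\[
h(\gamma(\infty))=\rho(\gamma)(z)
\]
defines an equivariant map on $\Bbbk\cup\{\infty\}$. It equals $h_I$ on $\Bbbk$. The closure $\{z\}\cup\bar I$ of its image is invariant. If this were not the whole circle, its boundary would be a finite nonempty invariant set, fixed pointwise by simplicity. This is impossible, because the nontrivial orientation-preserving involution $W$ has no fixed point.

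Hence $F=\{z\}$, and $h$ extends to an equivariant homeomorphism of the circle. It is an analytic local diffeomorphism on $\R$, and also at $\infty$ since $h(x)=Wh(-1/x)$.
\end{proof}

The second step recovers a map from dynamical information about its products with M\"obius transformations.

\begin{lemma}\label{lem:pin}
Let $f,g$ be homeomorphisms of the circle. Suppose that for each $\delta\in\PSL_2(\Q)$ there is a rotation $R$ such that neither $R\delta f$ nor $R\delta g$ has a fixed point. Then $f=g$.
\end{lemma}

\begin{proof}
Fix $r\in\Q$, let $\delta_j(x)=4^j(x-r)+r$, and let $R_j$ be the corresponding rotations. Along a subsequence, $R_j\delta_j$ converges to a constant $a$, locally uniformly on $S^1\setminus\{r\}$. If $f(a)\neq r$, then for large $j$ in this subsequence $R_j\delta_jf$ maps a small closed arc around $a$ into itself, and so has a fixed point. Thus $f(a)=r$, and likewise $g(a)=r$. So $f^{-1}$ and $g^{-1}$ agree on $\Q$.
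\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $f\in G$ and $\delta\in\PSL_2(\Q)$. As $R$ runs through the rotations, the rotation number of $R\delta f$ takes every value. By Theorem \ref{thm:herman}, there are a rotation $R$ and an element $c\in G$ with
\begin{equation}\label{eq:herman}
R\delta f=cR_\alpha c^{-1}.
\end{equation}

Start with the group generated by the given set, and enlarge it countably many times as follows. Adjoin such $R$ and $c$ for each $\delta$ and each $f$ already present. Adjoin $\PSL_2(\Bbbk')$, where $\Bbbk'\subset\R$ is a countable real closed field containing the previous field and the matrix entries of $R_\alpha$ and of these rotations. Finally, for each pair of nontrivial elements already present, use Theorem \ref{thm:simple} to adjoin finitely many conjugators that put the first in the normal closure of the second.

The union $\Lambda$ is countable and simple. It contains $\PSL_2(\Bbbk)$, where $\Bbbk$ is the union of the fields. For all $f\in\Lambda$ and $\delta\in\PSL_2(\Q)$, a relation \eqref{eq:herman} holds with $R,R_\alpha\in\PSL_2(\Bbbk)$ and $c\in\Lambda$.

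A nontrivial homomorphism $\rho\colon\Lambda\to\Diff^\omega(S^1)$ is injective. By Lemma \ref{lem:psl}, we may conjugate it to be the identity on $\PSL_2(\Bbbk)$. Applying $\rho$ to \eqref{eq:herman} shows that $R\delta\rho(f)$, like $R\delta f$, has no fixed point. Lemma \ref{lem:pin} gives $\rho(f)=f$.
\end{proof}

\section{Length functions on $\Diff^\omega(S^1)$}\label{sec:bounded}

Now let $S^1$ be the unit circle, and keep the notation $G$. A \emph{half-turn} is a conformal automorphism of the unit disc of order two; its \emph{center} is its fixed point in the disc. We write $\iota(z)=-z$.

For $0<a<1$, let $E_a$ be the real Banach space of bounded holomorphic functions on $\{a<|z|<1/a\}$ that are real on $S^1$, with sup norm $\|\cdot\|_a$. A small $v\in E_a$ defines an element
\[
g_v(z)=ze^{iv(z)}
\]
of $G$. We also regard $v$ as the vector field $v\,\partial/\partial\theta$.

We use the following consequences of the Cauchy estimates freely. Let $a<b<1$, and let $u,v$ be small in $E_a$. Then $g_ug_v$, $g_v^{-1}$ and the time one map $\exp(v)$ have the form $g_w$, where $w\in E_b$ depends continuously on the data. In these three cases $w$ equals $u+v$, $-v$ and $v$, up to an error of norm $O(\|u\|_a^2+\|v\|_a^2)$. A fixed automorphism of the disc acts on vector fields as a bounded operator $E_a\to E_b$ for some $b<1$. It also conjugates $g_v$ to some $g_w$ with $\|w\|_b=O(\|v\|_a)$.

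\begin{definition}
A length function is \emph{locally bounded} on a subgroup $H\subset G$ if, for every $a$, it is bounded on $H\cap\{g_v:\|v\|_a<\varepsilon\}$ for some $\varepsilon>0$.
\end{definition}

The main task is to prove this.

\begin{proposition}\label{prop:local}
Every length function on $G$ is locally bounded on $G$.
\end{proposition}

A diagonal argument will control diffeomorphisms with a high order of rotational symmetry. Most of the work lies in removing that symmetry.

\subsection{Moving singularities}

We use the Riemann mapping theorem for variable metrics in the following form \cite{AB,ES}. Fix a point $z_0$ of the open disc and a compact subset of the open disc. Let $\nu$ be a smooth Beltrami coefficient supported in that subset, with $\|\nu\|_\infty\le1/2$. There is a unique diffeomorphism $P$ of the closed disc that has Beltrami coefficient $\nu$ and fixes $z_0$ and $1$. It depends continuously on $\nu$ in the $C^\infty$ topology, and $\|P-\id\|_\infty=O(\|\nu\|_\infty)$. By reflection, its boundary values belong to $G$.

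The next lemma is of interest when $b$ is close to $1$ and $a$ is close to $0$. It trades a map defined on a thin annulus for maps defined on a thick one.

\begin{lemma}\label{lem:move}
Let $a,b\in(0,1)$. There are half-turns $\iota_1,\dots,\iota_m$ and constants $C$ and $c<1$ such that the following hold for all small $v\in E_b$.
\begin{enumerate}
\item We can write $g_v=g_{u_0}(\iota_mg_{u_m}\iota_m)\cdots(\iota_1g_{u_1}\iota_1)$ with $\|u_j\|_a\le C\|v\|_b$ for all $j$.
\item We can write $g_v=g_{v'}\,g_{w_m}\cdots g_{w_1}$, where $g_{w_j}$ commutes with $\iota_j$ and $\|w_j\|_c\le C\|v\|_b$. Here $v'\in E_a$ depends continuously on $v$, and $\|v'\|_a\le C\|v\|_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g_v$ to the closed disc by $F_0(z)=ze^{i\chi(|z|)v(z)}$, where the fixed cutoff $\chi$ vanishes near $[0,b]$ and equals $1$ near $1$. For small $v$ this is a diffeomorphism at $C^1$ distance $O(\|v\|_b)$ from the identity. Its Beltrami coefficient $\mu_0$ is supported in a fixed compact subset $K$ of the open disc.

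Let $\Delta=\{|z|<a/4\}$. Every point of the open disc is the image of $0$ under a half-turn. So we can choose half-turns $\iota_1,\dots,\iota_m$ and smooth functions $\chi_j$, with values in $[0,1]$ and compact support in $\iota_j(\Delta)$, such that the interiors $V_j$ of the sets $\{\chi_j=1\}$ cover $K$.

Suppose that $F_{j-1}$ has been defined, with Beltrami coefficient $\mu_{j-1}$. Put
\[
\nu_j=\chi_j\mu_{j-1}\ \text{ for part 1},\qquad
\nu_j=\chi_j\mu_{j-1}+\iota_j^*(\chi_j\mu_{j-1})\ \text{ for part 2}.
\]
The extra term is supported in $\Delta$. Let $P_j$ be the diffeomorphism with coefficient $\nu_j$ fixing $1$ and the center of $\iota_j$, and set $F_j=F_{j-1}P_j^{-1}$. The chain rule gives
\[
|\mu_j\circ P_j|=\left|\frac{\mu_{j-1}-\nu_j}{1-\mu_{j-1}\bar\nu_j}\right|.
\]
By induction, the sup norms of $\mu_j$, $P_j-\id$ and $F_j-\id$ are $O(\|v\|_b)$, and these objects depend continuously on $v$ in the $C^\infty$ topology. Moreover,
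\[
\supp\mu_j\subset P_j\big((\supp\mu_{j-1}\setminus V_j)\cup\bar\Delta\big).
\]
Since $P_j\to\id$ uniformly as $v\to0$, a second induction shows that $\supp\mu_j$ lies in any given neighborhood of the compact set $(K\setminus(V_1\cup\dots\cup V_j))\cup\bar\Delta$, once $v$ is small enough.

In particular, $F_m$ is holomorphic on $a/2<|z|<1$. Reflect the function $-i\log(F_m(z)/z)$ across the circle. We obtain an element of $E_a$ of norm $O(\|v\|_b)$, continuous in $v$, which we call $u_0$ or $v'$. On the circle, $g_v=F_mP_m\cdots P_1$.

In part 1, the map $\iota_jP_j\iota_j$ is holomorphic outside $\Delta$, and the same reflection gives $u_j$.

In part 2, the coefficient $\nu_j$ is $\iota_j$-invariant. So $P_j\iota_jP_j^{-1}$ is a conformal involution with the same center as $\iota_j$, and hence equals $\iota_j$. Finally, $P_j$ is holomorphic outside a fixed compact subset of the open disc, which gives $w_j$ and $c$.
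\end{proof}

\subsection{Two criteria for local boundedness}

For the first criterion we need the local form of Theorem \ref{thm:herman}.

\begin{theorem}[Arnold \cite{Arnold}; see also the appendix to \cite{Herman79}]\label{thm:arnold}
Let $0<a<b<1$ and $\varepsilon>0$. If $v\in E_a$ is small enough, there are a rotation $R$ and a function $u$ with $\|u\|_b<\varepsilon$ such that $g_vR_\alpha=R\,g_uR_\alpha g_u^{-1}$.
\end{theorem}

\begin{lemma}\label{lem:first}
Suppose that a length function $\ell$ on $G$ is bounded on $\{g_v\iota g_v^{-1}:\|v\|_a<\varepsilon\}$ for some $a$ and $\varepsilon$. Then $\ell$ is locally bounded on $G$.
\end{lemma}

\begin{proof}
Choose $\varepsilon'>0$ and a neighborhood $V$ of the identity in the automorphism group of the disc, such that $g_u\gamma$ has the form $g_v$ with $\|v\|_a<\varepsilon$ whenever $\gamma\in V$ and $\|u\|_{a/2}<\varepsilon'$.

The maps $\gamma\iota\gamma^{-1}$, $\gamma\in V$, include all half-turns centered near $0$. Products of two of them include all short translations along the sides of a small geodesic triangle near $0$. The three infinitesimal translations along these sides are linearly independent, so products of six such half-turns cover a neighborhood of the identity. Hence every rotation is a product of boundedly many of them.

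Conjugating by $g_u$, we find that $\ell(g_uRg_u^{-1})$ is bounded over all rotations $R$ and all $\|u\|_{a/2}<\varepsilon'$. By Theorem \ref{thm:arnold}, $\ell(g_v)$ is bounded for $v$ small in $E_{a/4}$. Part 1 of Lemma \ref{lem:move} extends this to small $v$ in any $E_b$.
\end{proof}

The second criterion removes one symmetry. A right-angled pentagon solves the linearized problem, and Lemma \ref{lem:move} recovers the width of annulus lost in doing so.

\begin{lemma}\label{lem:second}
If a length function $\ell$ on $G$ is locally bounded on the centralizer of $\iota$, then it is locally bounded on $G$.
\end{lemma}

\begin{proof}
All half-turns are conjugate by automorphisms of the disc, so $\ell$ is locally bounded on the centralizer of each of them. Fix $a\in(0,1)$ and choose $a<a_1<a_2<1$.

Let $s_1,\dots,s_5$ be the reflections in the consecutive sides of a right-angled hyperbolic pentagon, and put $s_6=s_1$. The maps $\sigma_j=s_{j+1}s_j$ are half-turns, and $\sigma_5\sigma_4\sigma_3\sigma_2\sigma_1=\id$. Given $v\in E_{a_2}$, define vector fields
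\[
X_0=v,\qquad X_j=-(\sigma_j)_*X_{j-1},\qquad Y_j=\tfrac12(X_{j-1}-X_j)\qquad(1\le j\le5).
\]
Each $Y_j$ is invariant under $\sigma_j$. Since five is odd, $X_5=-v$, and so $Y_1+\dots+Y_5=v$. Consequently there is $b<1$ such that, for small $v$,
\[
\exp(Y_1)\cdots\exp(Y_5)=g_v\,g_{e(v)},\qquad\|e(v)\|_b=O(\|v\|_{a_2}^2),
\]
with $e$ continuous. The factor $\exp(Y_j)$ commutes with $\sigma_j$, so the left side has bounded length for small $v$.

Apply part 2 of Lemma \ref{lem:move} to $e(v)$. We get $e'(v)\in E_a$, continuous in $v$, with $\|e'(v)\|_a=O(\|v\|_{a_2}^2)$. The other factors commute with fixed half-turns, and so have bounded length for small $v$. Thus, for some $\delta>0$,
\begin{equation}\label{eq:bounded}
\sup\{\ell(g_v\,g_{e'(v)}):\|v\|_{a_2}\le\delta\}<\infty .
\end{equation}

Now let $u\in E_a$ be small, and define $\Phi(v)$ by $g_{\Phi(v)}=g_u\,g_{e'(v)}^{-1}$. The map $\Phi$ is continuous, and
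\[
\|\Phi(v)\|_{a_1}\le C\big(\|u\|_a+\|v\|_{a_2}^2\big).
\]
Decrease $\delta$ so that $C\delta\le1/2$, and suppose that $\|u\|_a\le\delta/(2C)$. Then $\Phi$ maps the closed $\delta$-ball of $E_{a_2}$ into itself. Its image is bounded in $E_{a_1}$, hence relatively compact in $E_{a_2}$ by Montel's theorem. Schauder's theorem gives a fixed point $v$. For this $v$ we have $g_u=g_v\,g_{e'(v)}$, so \eqref{eq:bounded} bounds $\ell(g_u)$ uniformly.
\end{proof}

\subsection{The diagonal argument}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $T_j$ be the rotation by $2\pi/2^j$, and let $Z_j$ be its centralizer in $G$. Thus $G=Z_0\supset Z_1\supset\cdots$. We claim that, for some $j$ and $\varepsilon$, the length function $\ell$ is bounded on
\begin{equation}\label{eq:set}
\{g_vT_{j+1}g_v^{-1}:\ \|v\|_{1/2}<\varepsilon,\ v\circ T_j=v\}.
\end{equation}

Suppose not. We can then choose successively $h_j=g_{v_j}\in Z_j$, with $\|v_j\|_{1/2}$ as small as we please, such that
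\[
\ell(h_jT_{j+1}h_j^{-1})>j+\ell(T_{j+1})+2\ell(h_0\cdots h_{j-1}).
\]
Take $\sum\|v_j\|_{1/2}$ small. Then the products $h_0h_1\cdots h_j$ converge uniformly on a thinner annulus to a map close to the identity there. This limit defines an element $h\in G$. Its tail $h_{j+1}h_{j+2}\cdots$ commutes with $T_{j+1}$, so
\[
h_jT_{j+1}h_j^{-1}=(h_0\cdots h_{j-1})^{-1}\,hT_{j+1}h^{-1}\,(h_0\cdots h_{j-1}).
\]
It follows that $j<2\ell(h)$ for all $j$, which is absurd. This proves the claim.

For any $i\geq 0$, put $q=2^i$ and define $\pi_i\colon Z_i\to G$ by $\pi_i(g)(z^q)=g(z)^q$. This is a surjective homomorphism with finite kernel. Let $\ell_i(g)$ be the minimum of $\ell$ on $\pi_i^{-1}(g)$. Then $\ell_i$ is a length function on $G$, and $\ell_i\circ\pi_i$ differs from $\ell|_{Z_i}$ by a bounded amount.

We have $\pi_i(T_{i+1})=\iota$. We also have $\pi_i(g_v)=g_w$ for small $T_i$-invariant $v$, where $w(z^q)=qv(z)$. The map $v\mapsto w$ is an isomorphism from the $T_i$-invariant functions in $E_a$ onto $E_{a^q}$. It matches the $T_{i+1}$-invariant functions with the $\iota$-invariant ones.

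By the bound on \eqref{eq:set} and Lemma \ref{lem:first}, $\ell_j$ is locally bounded on $G$. Equivalently, $\ell$ is locally bounded on $Z_j$. If $j\geq1$, then $\ell_{j-1}$ is locally bounded on the centralizer of $\iota$, and hence on $G$ by Lemma \ref{lem:second}. Descending in this way, we reach $\ell_0=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Since $G$ has index two in $\Diff^\omega(S^1)$, it suffices to treat $G$. Let $f_i$ be a sequence in an analytically bounded set. By Montel's theorem, a subsequence converges on a complex neighborhood of the circle, and the derivative bound ensures that the limit $f$ is in $G$. Along this subsequence we eventually have $f^{-1}f_i=g_{v_i}$, with $v_i\to0$ in some $E_a$. By Proposition \ref{prop:local}, $\ell(f_i)$ cannot tend to infinity. This proves the first assertion.

Now suppose that $G$ is the union of subgroups $G_0\subset G_1\subset\cdots$. Then $\ell(g)=\min\{k:g\in G_k\}$ is a length function. So some $G_k$ contains $g_v$ for all small $v\in E_{1/2}$. It then contains all automorphisms of the disc near the identity, and hence all automorphisms of the disc. By part 1 of Lemma \ref{lem:move}, for every $b$ the same group $G_k$ contains $g_v$ for all small $v\in E_b$.

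Given $f\in G$, join it to the identity by a path $f_t$, obtained by linear interpolation of lifts to $\R$. There is $b<1$ such that $f_t^{-1}f_{t'}=g_v$, where $\|v\|_b\to0$ uniformly as $|t-t'|\to0$. Subdividing the path shows that $f\in G_k$. Hence $G_k=G$.
\end{proof}

\section{Further questions}\label{sec:questions}

The proof of Theorem \ref{thm:fail} uses a countable exhaustion of the group by sets whose entropies have the same order of growth. No such exhaustion is available in class $C^\infty$. There the generators may be much less regular than the elements they generate, and our count gives no information. So we leave the following case of the question of Le Roux and Mann.

\begin{question}
Does the group of $C^\infty$ area-preserving diffeomorphisms of $S^2$ have the Schreier property?
\end{question}

Section \ref{sec:bounded} relies on finite rotation groups and on one complex variable.

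\begin{question}
Does $\Diff^\omega_0(M)$ have uncountable cofinality for every closed analytic manifold $M$?
\end{question}

Finally, our lower bound on the number of generators weakens as their domain of holomorphy shrinks.

\begin{question}
Is every finite subset of $\Diff^\omega(S^1)$ contained in a subgroup with two generators?
\end{question}

\end{document}
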